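# Lower bounds for the degree of integrality over fixed rings of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** *By a theorem of Quinn, a noncommutative ring with an action of a finite group $G$ of invertible order is integral over the fixed ring, of a degree bounded in terms of $|G|$. For commutative rings the degree $|G|$ suffices. We prove that in general no polynomial in $|G|$ suffices: for $G=C_n\times C_n$ the degree can be as large as $|G|^{(1/4-o(1))\log_2|G|}$. The same method gives a normalizing extension with $n^2$ generators and degree of integrality at least $2^n-1$. We also show that the generic $n\times n$ matrix has degree at least $n^{2+\delta}$ for some $\delta>0$ and all large $n$, so that Pearson's lower bound does not have the right order of magnitude.*

&nbsp;

Suppose that a finite group $G$ acts on a ring $R$, and write $R^G$ for the fixed ring. If $R$ is commutative, each $x\in R$ is a root of $\prod_{g}(t-g(x))$, and hence is integral of degree $|G|$ over $R^G$. For noncommutative rings the appropriate notion is due to Schelter [13]. An element $x$ is *integral of degree $k$* over a subring $T$ if $x^k$ is a sum of products
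$$t_0\,x\,t_1\,x\cdots x\,t_j\qquad (t_i\in T,\ \ 0\le j<k). \tag{0.1}$$
For example, let $G=\{1,\sigma\}$ and $1/2\in R$. Then $t=(x+\sigma(x))/2$ and $u=(x-t)^2$ are invariant, and
$$x^2=tx+xt+(u-t^2).$$

The general theory begins with Paré and Schelter [5], who proved that $M_n(A)$ is integral over any ring $A$, of degree at most $2^{2^{n-1}}$. Lorenz and Passman [4] extended integrality to finite normalizing extensions. Passman [6] proved that $R$ is integral over $R^G$ when $G$ is abelian and $|G|$ is invertible in $R$, and Quinn [10] removed the hypothesis that $G$ be abelian. A ring graded by a finite group is likewise integral over its identity component (see [7, §25]). In each case the degree is bounded in terms of the number of generators or the order of the group.

Fix a ground field whose characteristic does not divide $|G|$, and let $d(G)$ be the best degree in Quinn's theorem. Commutative rings give $d(G)\ge |G|$. In characteristic zero, Szigeti [14] obtained the upper bound $|G|^c$ for the algebras that are Lie nilpotent of index $c$. As far as we know, it has remained open whether a polynomial bound holds for all algebras.

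We answer this question in the negative. For $G=C_n\times C_n$ or $G=C_{n^2}$ we prove that
$$d(G)\ \ge\ |G|^{(\frac14-o(1))\log|G|}. \tag{0.2}$$
The underlying estimate is explicit. For instance, it gives $d(G)>2^{56}$ for the cyclic group of order $2^{20}$. It applies equally to graded rings. A variant of the proof shows that no polynomial bound holds in the theorem of Lorenz and Passman either.

More was known about matrix rings. Let $d(M_n)$ be the degree of the generic $n\times n$ matrix over the free algebra on its entries. Pearson [8] proved that $d(M_n)\ge\pi(n)$, where $\pi(n)\le n^2$ is the length of a shortest sequence containing all permutations of $n$ letters as subsequences. The identities of degree $3$ and $7$ found by Robson [11] and Pearson [9] show that equality holds for $n=2,3$. (For $\pi(n)$, see [12].) We prove that in characteristic zero there is $\delta>0$ such that
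$$d(M_n)\ \ge\ n^{2+\delta}\qquad\hbox{for all large } n. \tag{0.3}$$

Each lower bound comes from a linear form that kills all products (0.1) but not $x^k$. Section 1 gives a procedure for building such forms by successive corrections. We use it in Section 2 to prove (0.2), and in Section 3 to treat normalizing extensions. Section 4 contains the combinatorics needed for (0.3), which is proved in Section 5.

Throughout, $K$ is a field and algebras are associative $K$-algebras with unit. Logarithms are to base $2$. We write $[k]=\{1,\dots,k\}$, and $C_n$ stands for the cyclic group of order $n$.

## 1. The degree of integrality

**Definition 1.1.** *If $T$ is a subalgebra of $R$ and $x\in R$, then $\deg_T(x)$ is the least $k\geq 1$ such that $x^k$ is a sum of products* (0.1).

Multiplying by $x$, we see that such an expression then exists for every $k\ge\deg_T(x)$.

Let $G$ be a finite group whose order is invertible in $K$. It acts on the free algebra $U(G)=K\langle y_g\mid g\in G\rangle$ by $g(y_{g'})=y_{gg'}$. We set
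$$d(G)=\deg_{U(G)^G}(y_1).$$
Passing to a universal $G$-ring is a familiar device; it is used for norm formulas in [1, §1].

**Proposition 1.2.** *(a) If $G$ acts on an algebra $R$, then $\deg_{R^G}(x)\le d(G)$ for all $x\in R$.*

*(b) The number $d(G)$ does not change when $K$ is extended.*

*(c) If $H$ is a subgroup of $G$, then $d(H)\le d(G)$.*

*Proof.* For (a), apply the equivariant homomorphism $y_g\mapsto g(x)$. For (b), note that the formation of invariants, and hence of the span of the products (0.1), commutes with extension of scalars. For (c), use the retraction $U(G)\to U(H)$ that kills $y_g$ for $g\notin H$. It is $H$-equivariant, so it maps $U(G)^G$ into $U(H)^H$. ∎

All our examples have the following shape. The algebra $R=\bigoplus_{i\ge0}R(i)$ is graded by *length*, $T$ is a graded subalgebra with $T(0)=K$, and $x\in R(1)$.

Fix $k\ge1$ and consider the path with vertices $0,1,\dots,k$, in which the edge $p\in[k]$ joins $p-1$ to $p$. Removing a set $P\subset[k]$ of $j$ edges leaves $j+1$ intervals $B_0,\dots,B_j$, numbered from left to right. We call them the *$P$-blocks*. The *size* $|B|$ of a block is its number of vertices.

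Let $V_P\subset R(k)$ be the span of the products
$$t_0\,x\,t_1\cdots x\,t_j\qquad\hbox{with}\quad t_i\in T(|B_i|-1).$$
Thus $x$ occupies the edges in $P$, and $t_i$ occupies the edges of $B_i$. In particular $V_{[k]}=Kx^k$.

**Lemma 1.3.** *We have $\deg_T(x)>k$ if and only if there is a linear form $\mu$ on $R(k)$ such that $\mu(x^k)=1$ and $\mu(V_P)=0$ for all $P\neq[k]$.*

*Proof.* Taking components of length $k$ shows that $x^k$ is a sum of products (0.1) if and only if $x^k\in\sum_{P\ne[k]}V_P$. ∎

The next lemma constructs $\mu$ from forms that are easier to write down.

**Lemma 1.4.** *Suppose given a set of "states" $\sigma$, each with a subset $P_\sigma\subset[k]$ and a linear form $\lambda_\sigma$ on $R(k)$. Assume the following.*

*(i) Some state satisfies $P_\sigma=[k]$ and $\lambda_\sigma(x^k)=1$.*

*(ii) If $\lambda_\sigma(V_Q)\ne0$, then $Q\subset P_\sigma$, and there is a state $\tau$ such that $P_\tau=Q$ and $\lambda_\tau=\lambda_\sigma$ on $V_Q$.*

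*Then $\deg_T(x)>k$.*

*Proof.* By induction on $|P_\sigma|$ we construct a form $\mu_\sigma$ that agrees with $\lambda_\sigma$ on $V_{P_\sigma}$ and vanishes on $V_Q$ for all $Q\ne P_\sigma$.

For each $Q\neq P_\sigma$ with $\lambda_\sigma(V_Q)\ne0$, choose a state $\tau(Q)$ as in (ii). Since $Q$ is a proper subset of $P_\sigma$, the form $\mu_{\tau(Q)}$ is already defined. It agrees with $\lambda_\sigma$ on $V_Q$ and vanishes on $V_{Q'}$ for $Q'\ne Q$. Hence
$$\mu_\sigma=\lambda_\sigma-\sum_Q\mu_{\tau(Q)}$$
has the required properties. Now take $\sigma$ as in (i) and apply Lemma 1.3. ∎

## 2. Graded rings and fixed rings

We start with gradings. Let $G$ be any finite group and let $R=K\langle x_g\mid g\in G\rangle$. Let $T$ be the span of the words $x_{g_1}\cdots x_{g_i}$ with $g_1\cdots g_i=1$. This is the identity component for the natural $G$-grading of $R$. Put
$$x=\sum_{g\in G}x_g .$$

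**Theorem 2.1.** *Let $z\in G$ be a central element of order $h$, and suppose that $K$ contains a primitive $h$-th root of unity $\zeta$. Let $m\ge1$ and $b\ge2$ be integers such that*
$$h\ge m(b-1)\quad\hbox{and}\quad |G|/h\ge m\,2^{m-1}. \tag{2.1}$$
*Then $\deg_T(x)\ge b^m-1$.*

We shall apply Lemma 1.4 with $k=b^m-2$, which we may assume to be positive. Each correction merges some blocks and twists the letters inside the merged blocks by $\zeta$. No letter may be twisted $h$ times. We therefore need a coloring of the blocks that forces them to grow quickly when they merge.

Every block has size less than $b^m$. Its *level* is the integer $\ell\in\{0,\dots,m-1\}$ with $b^\ell\le|B|<b^{\ell+1}$. The *color* of a $P$-block $B$ is
$$c_P(B)=(\ell;\varepsilon_1,\dots,\varepsilon_{m-1}),$$
where $\ell$ is the level of $B$ and $\varepsilon_i$ is the parity of the number of $P$-blocks of level $i$ strictly to the left of $B$. There are $m2^{m-1}$ possible colors. (Keeping a little information at each of several scales recalls the quasi-polynomial algorithm for parity games in [2].)

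For $s\geq 1$ let $\rho(s)$ be the number of integers of the form $ib^\ell$, with $1\le i<b$ and $\ell\ge0$, that satisfy $1<ib^\ell\le s$. The function $\rho$ is nondecreasing, and by (2.1)
$$\rho(s)\le m(b-1)-1<h\qquad\hbox{for } s<b^m. \tag{2.2}$$

**Lemma 2.2.** *Let $B$ and $B'$ be distinct $P$-blocks of the same color, and let $I$ be the smallest interval containing both. Then $\rho(|I|)>\rho(|B''|)$ for every $P$-block $B''\subset I$.*

*Proof.* Let $s$ be the largest size of a $P$-block in $I$, and let $\ell$ be the level of that block.

Suppose that no other $P$-block in $I$ has level $\ell$. Since $B$ and $B'$ have the same level, the block of level $\ell$ lies strictly between them, and $\ell\ge1$. But then $B$ and $B'$ have different values of $\varepsilon_\ell$, a contradiction.

Therefore $|I|\ge s+b^\ell$. The least multiple of $b^\ell$ exceeding $s$ is at most $b^{\ell+1}$ and at most $|I|$. It is counted by $\rho(|I|)$ but not by $\rho(s)$. ∎

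*Proof of Theorem 2.1.* By (2.1) we can assign to the colors elements of $G$ lying in distinct cosets of $\langle z\rangle$. We write $\gamma_P(B)$ for the element assigned to $c_P(B)$.

For $g\in G$ and $0\le j<h$, define a linear form $\lambda_{g,j}$ on $R(1)$ by
$$\lambda_{g,j}(x_{gz^i})=\zeta^{ij}/h,\qquad \lambda_{g,j}(x_{g'})=0\ \hbox{ if } g'\notin g\langle z\rangle .$$
Then
$$\lambda_{g,0}(x)=1\quad\hbox{and}\quad\lambda_{g,j}(x)=0\ \hbox{ for } 0<j<h. \tag{2.3}$$

A *state* $\sigma$ consists of a subset $P=P_\sigma\subset[k]$, elements $g_1,\dots,g_k\in G$ and integers $j_1,\dots,j_k$, subject to two conditions.

(S1) If $p\in P$ joins the $P$-block $B$ on its left to the $P$-block $B'$ on its right, then $j_p=0$ and $g_p=\gamma_P(B)^{-1}\gamma_P(B')$.

(S2) For each $P$-block $B$, the ordered product of the $g_p$ over the edges of $B$ is $1$, and $1\le j_p\le\rho(|B|)$ for these edges.

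By (2.2) we have $0\le j_p<h$ for all $p$. On $R(k)=R(1)^{\otimes k}$ we set
$$\lambda_\sigma=\lambda_{g_1,j_1}\otimes\cdots\otimes\lambda_{g_k,j_k}.$$
For $P=[k]$ all blocks have the same color, so $g_p=1$ and $j_p=0$ define a state. By (2.3) it satisfies Condition (i) of Lemma 1.4. We check Condition (ii) in three steps.

(a) Suppose that $\lambda_\sigma(V_Q)\ne0$, and write $P=P_\sigma$. Then $\lambda_\sigma$ is nonzero on some product $t_0xt_1\cdots xt_j\in V_Q$ in which the $t_i$ are words. By (2.3) we have $j_p=0$ for all $p\in Q$, so $Q\subset P$.

Each $Q$-block $I$ is thus a union of consecutive $P$-blocks. Let $B$ be the first of these and $B'$ the last. By (S1) and (S2), the product of the $g_p$ over the edges of $I$ is $\gamma_P(B)^{-1}\gamma_P(B')$. The word occupying $I$ must have a letter of the form $x_{g_pz^{i_p}}$ at each edge $p$. Since this word lies in $T$ and $z$ is central, $\gamma_P(B)^{-1}\gamma_P(B')\in\langle z\rangle$. Consequently
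$$c_P(B)=c_P(B')\quad\hbox{and}\quad\prod_{p\ {\rm edge\ of}\ I}g_p=1. \tag{2.4}$$

(b) Define $\tau$, with $P_\tau=Q$, as follows.

- On the edges in $Q$, take the values prescribed by (S1) for the set $Q$.
- On a $Q$-block that is also a $P$-block, keep $g_p$ and $j_p$.
- On any other $Q$-block $I$, keep $g_p$ and replace $j_p$ by $j_p+1$.

In the last case the old value $j_p$ is at most $\rho(|B''|)$ for some $P$-block $B''\subset I$. So (2.4) and Lemma 2.2 give $1\le j_p+1\le\rho(|I|)$. Together with the second equality in (2.4), this shows that $\tau$ is a state.

(c) Evaluate $\lambda_\sigma$ and $\lambda_\tau$ on any product $t_0xt_1\cdots xt_j\in V_Q$ in which the $t_i$ are words. Each $x$ contributes the factor $1$ to both values.

The word occupying a $Q$-block $I$ contributes $0$ to both, unless its letters are of the form $x_{g_pz^{i_p}}$. In that case $\sum_p i_p\equiv0\pmod h$, by (2.4) and because the word lies in $T$. Raising all $j_p$ on $I$ by one multiplies the contribution by $\zeta^{\sum i_p}=1$. Hence $\lambda_\tau=\lambda_\sigma$ on $V_Q$.

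Lemma 1.4 now gives $\deg_T(x)>b^m-2$. ∎

Our main result follows by duality.

**Theorem 2.3.** *Let $G$ be a finite abelian group whose order is invertible in $K$. If $G$ has an element of order $h$ and* (2.1) *holds, then $d(G)\ge b^m-1$.*

*In particular, for $G=C_n\times C_n$ or $G=C_{n^2}$ with $n\ge4$, we have*
$$d(G)\ \ge\ 2^{m^2},\qquad\hbox{where } m=\lfloor\log n-\log\log n\rfloor .$$
*Hence* (0.2) *holds, and $d(G)$ is not bounded by any polynomial in $|G|$.*

*Proof.* By Proposition 1.2 (b) we may take $K$ algebraically closed. The character group of $G$ is isomorphic to $G$. It acts on $R$ by $\chi\cdot x_g=\chi(g)x_g$, with fixed ring $T$. The first assertion follows from Theorem 2.1 and Proposition 1.2 (a).

For the second, take $h=n$ and $b=\lfloor n/m\rfloor+1$. Since $m\le\log n$ and $2^m\le n/\log n$, we have $m2^m\le n$. Thus (2.1) holds and $b>n/m\ge2^m$, so $b^m-1\ge2^{m^2}$. Finally, $m=(\frac12-o(1))\log|G|$. ∎

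**Example 2.4.** For $G=C_{2^{20}}$ we may take $h=2^{10}$, $m=8$ and $b=129$. This gives $d(G)\ge129^8-1>2^{56}$.

**Remarks 2.5.** (a) By Proposition 1.2 (c), the bound passes to every finite group containing $G$ whose order is invertible in $K$.

(b) Only words of length at most $k$ enter the proof. So the bound already holds for an element of the finite-dimensional algebra $R/\bigoplus_{i>k}R(i)$.

(c) We do not determine the exact growth of $d(G)$. Theorem 2.3 gives nothing beyond $|G|$ for groups of prime order or for elementary abelian $2$-groups.

## 3. Finite normalizing extensions

A ring $R$ is a *normalizing extension* of $T$ with $N$ generators if $R=Tr_1+\cdots+Tr_N$, where $Tr_i=r_iT$ for all $i$. By [4], the degree of integrality is then bounded in terms of $N$.

Let $A$ be the free algebra on letters $y^{(j)}_{ab}$, where $0\le a,b<n$ and $j\in\mathbf Z$. Let $\varphi$ be the automorphism of $A$ that raises each superscript by one. Put $R=M_n(A)$ and $T=\Delta(A)$, where
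$$\Delta(r)={\rm diag}\bigl(r,\varphi(r),\dots,\varphi^{n-1}(r)\bigr).$$
The matrix units satisfy $Te_{ab}=Ae_{ab}=e_{ab}T$. So $R$ is a normalizing extension of $T$ with $n^2$ generators.

**Theorem 3.1.** *The matrix $X=(y^{(0)}_{ab})$ satisfies $\deg_T(X)\ge2^n-1$.*

*Proof.* We may assume $n\ge2$. Let $k=2^n-2$. A *state* $\sigma$ now consists of

- a subset $P=P_\sigma\subset[k]$;
- an integer $c(B)\ge0$ for each $P$-block $B$, such that $|B|\ge2^{c(B)}$;
- a word $w=w_1\cdots w_k$ such that $w_p=y^{(0)}_{c(B)c(B')}$ if $p\in P$ joins $B$ on its left to $B'$ on its right, and $w_p$ has a positive superscript if $p\notin P$.

Since $|B|<2^n$, we automatically have $c(B)<n$. For $M\in R(k)$, let $\lambda_\sigma(M)$ be the coefficient of $w$ in the entry $(c(B),c(B'))$ of $M$, where $B$ and $B'$ are the first and last $P$-blocks. The state with $P=[k]$ and $c=0$ satisfies Condition (i) of Lemma 1.4.

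The space $V_Q$ is spanned by products $M=\Delta(r_0)X\cdots X\Delta(r_j)$ in which the $r_i$ are words. The entry $(c_0,c_j)$ of such a product is
$$\sum_{c_1,\dots,c_{j-1}}\varphi^{c_0}(r_0)\,y^{(0)}_{c_0c_1}\,\varphi^{c_1}(r_1)\cdots y^{(0)}_{c_{j-1}c_j}\,\varphi^{c_j}(r_j)$$
if $j\geq 1$, and $M$ is diagonal if $j=0$. Hence $\lambda_\sigma(M)$ is $0$ or $1$. It is $1$ exactly when $Q\subset P$ and the following two conditions hold for every $Q$-block $I$.

(1) The function $c$ takes the same value $c_I$ on the first and last $P$-blocks in $I$.

(2) The part of $w$ on the edges of $I$ equals $\varphi^{c_I}(r_I)$, where $r_I$ is the word $r_i$ occupying $I$.

Suppose that $\lambda_\sigma(V_Q)\ne0$, so that $Q\subset P$ and (1) holds. We define $\tau$ with $P_\tau=Q$. On a $Q$-block that is a $P$-block we change nothing. To any other $Q$-block $I$ we give the value $c_I+1$, and we apply $\varphi$ to the part of $w$ on $I$. This is allowed, since $|I|\ge2\cdot2^{c_I}$ and the new superscripts are positive. The letters on the edges in $Q$ are then dictated by the definition of a state.

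Condition (2) is the same for $\tau$ as for $\sigma$, and (1) is trivial for $\tau$. Hence $\lambda_\tau=\lambda_\sigma$ on $V_Q$, and Lemma 1.4 applies. ∎

## 4. Signed weights on sequences

When $T$ consists of scalar matrices there is no twist to exploit, and we need a different source of cancellation. Fix integers $g\ge2$ and $r\ge1$, and put
$$t=2^g-1,\qquad D=t\,2^t,\qquad N=tr,\qquad \Omega=\{0,\dots,N-1\}.$$

**Proposition 4.1.** *Let $s\ge2D-1$ and $n=rg+2s$. For each $i\in\Omega$ let $F_i\subset[n]$ have at most $s$ elements. Then there is a rational-valued function $f$ on $\prod_{i\in\Omega}([n]\setminus F_i)$, with total sum $1$, that has the following property.*

*Let $V\subset\Omega$ be the union of a nonempty family of disjoint intervals, each with at least two elements. Prescribe values $c_i$ for $i\in V$ that agree at the two ends of each interval. Then $f$ has sum zero over the sequences taking these values on $V$.*

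The proof rests on two lemmas. By a *system* we mean a nonempty sequence of disjoint intervals $[\alpha_1,\beta_1],\dots,[\alpha_l,\beta_l]$ in $\Omega$, listed from left to right, such that each $\beta_i-\alpha_i$ is a positive multiple of $r$.

**Lemma 4.2.** *There are integers $w(B)$, indexed by the subsets $B\subset\Omega$ with $|B|\le D$, such that $\sum_Bw(B)=1$ and*
$$\sum_{B\cap V=C}w(B)=0$$
*whenever $V$ is the union of a system and $C\subset V$ contains none of its endpoints.*

*Proof.* The *type* of a system is the sequence of positive integers $(\beta_i-\alpha_i)/r$. Their sum is less than $t$, so there are fewer than $2^{t-1}$ types. For $S\subset\Omega$, let $n_\theta(S)$ be the number of systems of type $\theta$ whose endpoints all lie in $S$. Put
$$q(S)=\prod_\theta\bigl(1-n_\theta(S)\bigr).$$
This is an integer polynomial of degree at most $D$ in the indicator variables $\xi_i$ of $S$. Expanding it in the products $\prod_{i\in B}(1-\xi_i)$, we get
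$$q(S)=\sum_{B\cap S=\emptyset}w(B),$$
with $w$ supported on sets of size at most $D$. Taking $S=\emptyset$ gives $\sum_B w(B)=1$.

Fix a system of type $\theta$ with union $V$. We claim that no other system $([\alpha'_i,\beta'_i])$ of type $\theta$ has all its endpoints in $V$. Otherwise, let $i$ be the first index with $\alpha_i'\ne\alpha_i$. Since $\alpha'_i$ lies in $V$ to the right of the earlier intervals, $\alpha'_i>\alpha_i$, and so $\beta'_i>\beta_i$. If $i<l$, then $\beta'_i\in V$ forces $\beta'_i\ge\alpha_{i+1}$, whence $\alpha'_{i+1}>\alpha_{i+1}$. Continuing, we reach $\beta'_l>\beta_l$, which is impossible.

It follows that $q(V\setminus C)=0$ whenever $C\subset V$ contains no endpoint. In other words, $\sum_{B\cap V\subset C}w(B)=0$ for all such $C$. Induction on $|C|$ finishes the proof. ∎

The second lemma uses Dyson's integration formula for determinants [3], whose short proof we include.

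**Lemma 4.3.** *Let $L_i$, for $i\in\Omega$, be finite sets with at least $2D-1$ elements each. There are rational-valued functions $\nu_B$ on $\prod_{i\in B}L_i$, for $|B|\le D$, with the following properties: $\nu_\emptyset=1$; each $\nu_B$ vanishes when two coordinates are equal; and summing $\nu_B$ over the coordinate $i$ gives $\nu_{B\setminus\{i\}}$.*

*Proof.* Identify $\bigcup_i L_i$ with a set of nonzero rational numbers. By the Vandermonde determinant there are weights $\omega_i$ on $L_i$ such that $\sum_{c}\omega_i(c)c^j=\delta_{j0}$ for $|j|<D$. The kernel $\kappa(c,c')=\sum_{j=0}^{D-1}(c/c')^j$ then satisfies
$$\kappa(c,c)=D\quad\hbox{and}\quad\sum_{c\in L_i}\omega_i(c)\,\kappa(c',c)\,\kappa(c,c'')=\kappa(c',c'').$$
Let $\kappa_B=\det(\kappa(c_i,c_j))_{i,j\in B}$. Expanding along the row and the column of index $i$, we obtain
$$\sum_{c_i\in L_i}\omega_i(c_i)\,\kappa_B=\bigl(D-(|B|-1)\bigr)\,\kappa_{B\setminus\{i\}}.$$
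So we may take
$$\nu_B=\frac{\kappa_B\,\prod_{i\in B}\omega_i(c_i)}{D(D-1)\cdots(D-|B|+1)}.\qquad ∎$$

*Proof of Proposition 4.1.* We first choose elements $c^0_i\in[n]\setminus F_i$ such that $c^0_i=c^0_j$ implies $i\equiv j\pmod r$. We treat the residue classes one at a time, spending at most $g$ previously unused elements of $[n]$ on each. Thus at least $2s$ elements are unused at any moment.

Each $F_i$ contains at most half of the unused elements. By averaging, some unused element is allowed for at least half of the indices of the current class that are still unassigned. Since a class has $2^g-1$ indices, $g$ such steps suffice.

Let $S$ be the set of elements never used, and put $L_i=S\setminus F_i$. Then $|L_i|\ge s\geq 2D-1$. For a sequence $c$, let $B=\{i\mid c_i\in S\}$. We set
$$f(c)=w(B)\,\nu_B(c|_B)$$
if $|B|\le D$ and $c_i=c_i^0$ for all $i\notin B$, and $f(c)=0$ otherwise. The total sum of $f$ is $\sum_Bw(B)=1$.

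Now prescribe values on $V$ as in the statement, and let $C=\{i\in V\mid c_i\in S\}$. The sum to be computed is trivially zero unless $|C|\le D$, $c_i\in L_i$ on $C$, and $c_i=c_i^0$ on $V\setminus C$. In the remaining case it equals
$$\nu_C(c|_C)\sum_{B\cap V=C}w(B).$$
If $C$ contains an endpoint of one of the intervals, then it contains the other endpoint too, and the first factor vanishes. If not, the two ends of each interval are congruent modulo $r$. The intervals then form a system, and the second factor vanishes by Lemma 4.2. ∎

## 5. Matrix rings

In this section $K$ has characteristic zero. Let $A=K\langle y_{ab}\mid a,b\in[n]\rangle$, embedded in $R=M_n(A)$ as the scalar matrices. Let $X=(y_{ab})$ and $d(M_n)=\deg_A(X)$.

**Theorem 5.1.** *There is $\delta>0$ such that $d(M_n)\ge n^{2+\delta}$ for all sufficiently large $n$.*

We shall show that $d(M_n)$ is supermultiplicative and that it exceeds $n^2$ for one value of $n$.

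A *monomial* is a formal word of length $k$ in the symbols $X$ and $y_{ab}$. The space $V_P$ is spanned by the values in $R$ of the monomials that have $X$ exactly at the positions in $P$.

Let $u$ be a row vector and $v$ a column vector over $K$, and let $E_1,\dots,E_k\in M_n(K)$. We denote by $[u;E_1,\dots,E_k;v]$ the linear form on $R(k)$ given by
$$E\,y_{a_1b_1}\cdots y_{a_kb_k}\ \longmapsto\ (uEv)\prod_p(E_p)_{a_pb_p}\qquad(E\in M_n(K)).$$
Every linear form on $R(k)$ is a sum of such terms. On the monomial with $X$ at the positions in $P$ and $y_{a_pb_p}$ at the positions $p\notin P$, this form takes the value
$$(uE_Pv)\prod_{p\notin P}(E_p)_{a_pb_p}, \tag{5.1}$$
where $E_P$ is the ordered product of the $E_p$ with $p\in P$. Hence a sum of such terms vanishes on $V_P$ if and only if the corresponding sum of tensors
$$\sum\ (uE_Pv)\bigotimes_{p\notin P}E_p \tag{5.2}$$
is zero.

**Lemma 5.2.** *We have $d(M_{n+1})\ge d(M_n)$ and $d(M_{nn'})\ge d(M_n)\,d(M_{n'})$.*

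*Proof.* For the first inequality, set the last row and column of $X$ equal to zero and take the upper left corner.

For the second we may assume $n,n'\ge2$. Let $k=d(M_n)-1$ and $k'=d(M_{n'})-1$, and let $\mu$ and $\mu'$ be the forms provided by Lemma 1.3. Choose one term $[u;E_1,\dots,E_k;v]$ of $\mu$, and $k+1$ terms $[u_i;E_{i1},\dots,E_{ik'};v_i]$ of $\mu'$, where $0\le i\le k$. Write $\mathbf E_i$ for the list $1\otimes E_{i1},\dots,1\otimes E_{ik'}$. Let $\mu''$ be the sum, over all these choices, of
$$[\,u\otimes u_0;\ \mathbf E_0,\ E_1\otimes v_0u_1,\ \mathbf E_1,\ \dots,\ E_k\otimes v_{k-1}u_k,\ \mathbf E_k;\ v\otimes v_k\,].$$
This is a form in length $(k+1)(k'+1)-1$ for matrices of size $nn'$.

Suppose that $P$ omits one of the $k$ positions carrying $E_i\otimes v_{i-1}u_i$. Fix the terms of $\mu'$ and sum (5.2) over the terms of $\mu$. The result is a linear function of the tensor (5.2) attached to $\mu$ and a proper subset of $[k]$, so it is zero.

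Suppose instead that $P$ contains all these positions. Let $P_i\subset[k']$ record its intersection with the list $\mathbf E_i$. The scalar in (5.2) factors as
$$(uE_1\cdots E_kv)\prod_{i=0}^k\Bigl(u_i\Bigl(\prod_{p\in P_i}E_{ip}\Bigr)v_i\Bigr).$$
So (5.2) is the tensor product of the tensors attached to $\mu'$ and the sets $P_i$. It is $1$ if every $P_i$ equals $[k']$, and zero otherwise. Lemma 1.3 completes the proof. ∎

**Proposition 5.3.** *With $N$, $s$ and $n$ as in Proposition 4.1, we have $d(M_n)\ge N(s+1)$.*

*Proof.* Let $k=N(s+1)-1$. We call the positions $i(s+1)$, for $0<i<N$, *junctions*. They divide the other positions into $N$ *stages* of $s$ positions each, indexed by $\Omega$.

Suppose that $d(M_n)\le k$. Then some formal linear combination $\Phi$ of monomials vanishes in $R$ and contains $X^k$ with coefficient $1$.

Define functions $\eta,\eta_0,\eta_1,\dots,\eta_n$ on the symbols by
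$$\eta(X)=1,\quad \eta(y_{ab})=0;\qquad \eta_0(X)=1,\quad \eta_0(y_{ab})=\delta_{ab};$$
$$\eta_c(X)=0,\quad \eta_c(y_{ab})=\delta_{ac}\delta_{bc}\qquad(c\in[n]).$$
Then $\eta=\eta_0-\eta_1-\cdots-\eta_n$ and $\eta^{\otimes k}(\Phi)=1$. Expand $\eta$ in this way at every position that is not a junction. We find indices $a(p)\in\{0,\dots,n\}$ such that $\Theta(\Phi)\ne0$, where $\Theta$ is the tensor product of $\eta$ at the junctions and $\eta_{a(p)}$ at the other positions $p$.

Let $F_i$ be the set of nonzero $a(p)$ with $p$ in stage $i$, and let $f$ be given by Proposition 4.1. For a sequence $c$ with $c_i\notin F_i$ for all $i$, define matrices $E_p$ as follows. At the junction $i(s+1)$ take the matrix unit $e_{c_{i-1}c_i}$. At any other position take the identity matrix if $a(p)=0$, and $e_{a(p)a(p)}$ otherwise. With $e_1,\dots,e_n$ the standard basis vectors, put
$$\mu=\sum_cf(c)\,[\,e_{c_0}^{\mathsf T};E_1,\dots,E_k;e_{c_{N-1}}].$$
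We claim that $\mu(M)=\Theta(M)$ for every monomial $M$. This will give the contradiction $0=\mu(\Phi)=\Theta(\Phi)$.

The junctions at which $M$ has the symbol $X$ cut $\Omega$ into intervals. The scalar $uE_Pv$ in (5.1) is a product over these intervals. The factor for $[\alpha,\beta]$ is the entry $(c_\alpha,c_\beta)$ of a diagonal matrix that does not depend on $c$. When $\alpha=\beta$, the condition $c_\alpha\notin F_\alpha$ shows that this entry is $\prod_p\eta_{a(p)}(X)$, the product being over the positions of $X$ in stage $\alpha$. In particular it does not depend on $c_\alpha$.

If $M$ has $X$ at every junction, then (5.1) therefore equals $\Theta(M)$ for each $c$. Since $\sum_cf(c)=1$, the claim holds in this case.

Otherwise $\Theta(M)=0$. Let $V$ be the union of the intervals with at least two elements. The symbols $y_{ab}$ at the junctions inside these intervals force (5.1) to vanish except for at most one choice of $c|_V$. For that choice, (5.1) does not depend on the other coordinates of $c$, and it vanishes unless $c$ agrees at the two ends of each interval. Hence $\mu(M)=0$ by Proposition 4.1. ∎

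*Proof of Theorem 5.1.* Take $g=6$, so that $t=63$. Choose $r$ with $3r\ge2D-1$, and put $s=3r$ and $n_0=12r$. Proposition 5.3 gives
$$d(M_{n_0})>189\,r^2>n_0^2.$$
Write $d(M_{n_0})=n_0^{2+2\delta}$, so that $\delta>0$. If $n_0^j\le n<n_0^{j+1}$, then Lemma 5.2 yields
$$d(M_n)\ge d(M_{n_0})^j\ge(n/n_0)^{2+2\delta}.$$
This is at least $n^{2+\delta}$ for large $n$. ∎

**Remark 5.4.** The exponent $\delta$ obtained in this way is very small. In contrast with the cases treated in Sections 2 and 3, we do not know whether $d(M_n)$ is bounded by a polynomial in $n$.
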